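\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Optimal recovery of non-decaying electromagnetic potentials]{Optimal stability in the recovery of non-decaying electromagnetic potentials in a closed waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the determination of a magnetic field and an electric potential in an infinite cylinder from the Dirichlet-to-Neumann map. We prove single logarithmic stability for both, in uniformly local norms, without assuming decay at infinity, agreement on the boundary, or knowledge of the divergence of the magnetic potential. If the differences of the magnetic and of the electric potentials have $m+1$ and $m$ derivatives respectively, the modulus of continuity is $|\ln\gamma|^{-m}$, where $\gamma$ is the error in the data. Real valued examples show that this modulus is optimal. The proof uses complex geometric optics solutions localized along the axis, whose error terms are estimated in mean square over the frequencies.

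\medskip\noindent
{\bf Keywords:} Inverse problems, magnetic Schr\"odinger operator, closed waveguide, optimal stability, partial data.

\medskip\noindent
{\bf Mathematics subject classification 2020:} 35R30, 35J15.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\omega\subset\R^2$ be a bounded simply connected domain with $\mathcal C^3$ boundary, and let $\Omega=\omega\times\R$, with points $x=(x',x_3)$ and outward normal $\nu$. We measure coefficients in the uniformly local norms
$$\norm{f}_{H^k_\ul(\Omega)}=\sup_{t\in\R}\norm{f}_{H^k(\Omega_t)},\qquad \Omega_t=\omega\times(t-1,t+1),\qquad L^2_\ul=H^0_\ul.$$
Coefficients may be complex valued, the dot product is bilinear, and $\Delta_A=(\nabla+iA)\cdot(\nabla+iA)$. We call $(A,q)\in H^2_\ul(\Omega)^3\times L^\infty(\Omega)$ \emph{admissible} if $-\Delta_A+q$ is invertible from $H^2(\Omega)\cap H^1_0(\Omega)$ to $L^2(\Omega)$. For $f\in H^{3/2}(\pd\Omega)$, the problem
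$$(-\Delta_A+q)u=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\pd\Omega$$
then has a unique solution $u\in H^2(\Omega)$. The Dirichlet-to-Neumann (DN) map is $\Lambda_{A,q}f=(\pd_\nu+iA\cdot\nu)u|_{\pd\Omega}$. Our aim is to find how stably $\Lambda_{A,q}$ determines $q$ and the magnetic field $dA$, whose components are $\pd_jA^{(k)}-\pd_kA^{(j)}$.

\subsection{Motivations}
The cylinder models a long guiding structure which is inspected from its surface, as in impedance tomography. Defects may be spread along the whole structure, with neither decay nor periodicity. One therefore wants an estimate which holds uniformly on every piece of the guide. Its exponent tells which length scales can be resolved at a given noise level.

\subsection{Known results}
In bounded domains, uniqueness for $A=0$ is due to Sylvester and Uhlmann \cite{SU}, and logarithmic stability to Alessandrini \cite{Al}. In dimension three, Novikov \cite{No} obtained the logarithmic exponent $m-3$ in $L^\infty$ for compactly supported potentials in $W^{m,1}$; see also \cite{IN,LST}. Mandache \cite{Ma} showed that for $\mathcal C^m$ potentials the exponent cannot exceed $m$ in the complex case and $5m/3$ in the real case. For magnetic operators, uniqueness was proved in \cite{Su,NSU,KU}, and logarithmic stability, without sharp exponents, in \cite{Tz,CP}.

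In unbounded domains, compactly supported coefficients in a slab are treated in \cite{KLU,CM}, and periodic potentials in a cylinder in \cite{CKS}. Kian \cite{Ki} proved uniqueness in a waveguide for bounded coefficients with $A_j\in L^2$, $A_1-A_2\in L^1$ and $q_1-q_2\in L^2$. For $A=0$, Soussi \cite{So} obtained the exponent $1/36$ when $q_1-q_2$ is bounded in $H^1_0$ and in a weighted $L^1$ space.

The closest work is that of Kian and Soussi \cite{KS}. They assume that the $A_j$ are bounded in $W^{2,\infty}(\Omega)\cap H^2(\Omega)$ and agree to first order on $\pd\Omega$. They also assume that $A_1-A_2$ decays pointwise and that $\langle x_3\rangle^\sigma(A_1-A_2)$ is bounded in $L^1$ for some $\sigma\in(0,1/2)$. They recover $dA$ in $L^2(\Omega)$ with the logarithmic exponent $\sigma/62$. If moreover $\dv A_1=\dv A_2$ and $q_1-q_2$ is bounded in $H^1$ and in a weighted $L^1$ space, they recover $q$ with a double logarithmic modulus.

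\subsection{Statement of the main results}
We consider admissible pairs satisfying
\begin{equation}\label{H0}
\norm{A_j}_{H^2_\ul(\Omega)}+\norm{q_j}_{L^\infty(\Omega)}\le M,\qquad j=1,2,
\end{equation}
and we set
$$\gamma=\norm{\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}}_{\mathcal B(H^{3/2}(\pd\Omega),H^{-3/2}(\pd\Omega))},\qquad \ell(\gamma)=\ln(3+\gamma^{-1}),$$
with $\ell(0)=+\infty$. This norm is weaker than the norm of $\mathcal B(H^{3/2},L^2)$ used in \cite{KS}. The first theorem concerns the magnetic field when the electric potentials are only bounded.

\begin{theorem}\label{t1}
Assume \eqref{H0}. There is $C>0$, depending only on $\omega$ and $M$, such that
$$\norm{dA_1-dA_2}_{L^2_\ul(\Omega)}\le C\ell(\gamma)^{-1/2}.$$
If also $\norm{A_1-A_2}_{H^2(\Omega)}+\norm{A_1-A_2}_{L^1(\Omega)}\le M$, then $\norm{dA_1-dA_2}_{L^2(\Omega)}\le C\ell(\gamma)^{-1/9}$.
\end{theorem}

Our principal result recovers both coefficients at the optimal rate.

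\begin{theorem}\label{t2}
Let $m\ge1$ be an integer and let $\pd\omega$ be $\mathcal C^{m+2}$. Assume \eqref{H0} and
$$\norm{A_1-A_2}_{H^{m+1}_\ul(\Omega)}+\norm{q_1-q_2}_{H^m_\ul(\Omega)}\le M.$$
There is $C>0$, depending only on $\omega$, $m$ and $M$, such that
\begin{equation}\label{main}
\norm{dA_1-dA_2}_{L^2_\ul(\Omega)}+\norm{q_1-q_2}_{L^2_\ul(\Omega)}\le C\ell(\gamma)^{-m}.
\end{equation}
The same estimate holds with $L^2(\Omega)$ in place of $L^2_\ul(\Omega)$ if, in addition,
\begin{align}
\norm{A_1-A_2}_{H^{m+1}(\Omega)}+\norm{q_1-q_2}_{H^m(\Omega)}&\le M,\label{H2}\\
\norm{A_1-A_2}_{L^1(\Omega)}+\norm{q_1-q_2}_{L^1(\Omega)}&\le M.\label{H3}
\end{align}
\end{theorem}

For partial data, fix a nonempty open set $\Gamma_0\subset\pd\omega$ and $d>0$. Put $\mathcal O_d=\{x\in\Omega:\operatorname{dist}(x,\pd\Omega)<d\}$, and let $\gamma'$ be the norm of $\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}$ in $\mathcal B(H^{3/2}(\pd\Omega),L^2(\Gamma_0\times\R))$.

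\begin{theorem}\label{t3}
Suppose that $(A_1,q_1)=(A_2,q_2)$ in $\mathcal O_d$, that $A_2$ is real with $\norm{A_2}_{\mathcal C^2(\overline\Omega)}\le M$, and that $\norm{(-\Delta_{A_j}+q_j)^{-1}}_{\mathcal B(L^2(\Omega))}\le M$ for $j=1,2$. Then Theorems \ref{t1} and \ref{t2} hold with $\gamma'$ in place of $\gamma$, with constants depending also on $\Gamma_0$ and $d$.
\end{theorem}

The last theorem shows that the rate in \eqref{main} cannot be improved, and that stability in $L^2(\Omega)$ fails if \eqref{H3} is simply omitted.

\begin{theorem}\label{t4}
Fix $\omega$, $m$ and $M>0$ as in Theorem \ref{t2}.

{\rm (i)} There is $c>0$ such that, for every large $n$, there are real admissible pairs satisfying all the hypotheses of Theorem \ref{t2}, with $q_1=q_2=0$ and
$$\norm{\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2}}_{\mathcal B(H^{3/2}(\pd\Omega),L^2(\pd\Omega))}\le e^{-cn},\qquad \norm{dA_1-dA_2}_{L^2_\ul(\Omega)}\ge cn^{-m}.$$
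The same holds with $A_1=A_2=0$ and $\norm{q_1-q_2}_{L^2_\ul(\Omega)}\ge cn^{-m}$.

{\rm (ii)} There is a sequence of real admissible pairs, satisfying all these hypotheses except \eqref{H3}, along which $\gamma\to0$ while $\norm{dA_1-dA_2}_{L^2(\Omega)}$ and $\norm{q_1-q_2}_{L^2(\Omega)}$ are positive constants.
\end{theorem}

The hypotheses of \cite[Theorem 1.1]{KS} imply all those of Theorem \ref{t1}. The hypotheses of \cite[Theorem 1.2]{KS} imply all those of Theorem \ref{t2} with $m=1$, so the double logarithm there is replaced by $\ell(\gamma)^{-1}$. Kian and Soussi left open whether their decay and divergence conditions can be avoided, and our theorems settle both points. We do not know whether the exponents of Theorem \ref{t1} are optimal. Our constants are not explicit, because Lemma \ref{small} uses compactness. The resolvent bound in Theorem \ref{t3} is not listed in \cite{KS}; we need it for uniform constants.

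The usual proof of stability bounds the error in each Fourier coefficient by a negative power of the large parameter $\rho$. We bound its $L^2$ norm on $\{|\xi|\le\kappa\rho\}$ by a small multiple of the norm of the unknown difference, and then absorb it. Absorption arguments for electric potentials appear in \cite{IN,LST}; in \cite{LST} they reach frequencies of order $\rho^{2/3}$. Frequencies of order $\rho$ are reached in \cite{No}, for more regular potentials, by a $\bar\pd$ method. We reach them by averaging over the complex directions, an idea used for another purpose by Haberman and Tataru \cite{HT}. Decay is not needed because our cutoff in $x_3$ solves the transport equation exactly.

\subsection{Outlines}
Section 2 constructs the complex geometric optics (CGO) solutions. Theorems \ref{t1} and \ref{t2} are proved in Section 3, Theorem \ref{t3} in Section 4, and Theorem \ref{t4} in Section 5. The appendix contains three auxiliary lemmas.

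\section{CGO solutions}

Throughout, $s=7/4$. Norms with no domain indicated are taken on $\R^3$, and $\norm{\cdot}$ is the $L^2$ norm. We put $\norm{f}_{H^\sigma_\ul}=\sup_{z\in\R^3}\norm{\psi_0(\cdot-z)f}_{H^\sigma}$, where $\psi_0\in\mathcal C_0^\infty(\R^3)$ equals $1$ on the unit ball. The Sobolev product theorem and a partition of unity give
\begin{equation}\label{prod}
\norm{fg}_{H^\sigma}\le C\norm{f}_{H^{\sigma_1}_\ul}\norm{g}_{H^{\sigma_2}}\quad\text{if }0\le\sigma\le\min(\sigma_1,\sigma_2),\ \ \sigma_1+\sigma_2-\sigma>\tfrac32 .
\end{equation}
In particular $H^\sigma_\ul$ is an algebra for $\sigma>3/2$.

Fix $R\ge1$ such that $\overline\Omega\subset Q:=\{|x'|<R\}$, and $\psi=\psi(x')\in\mathcal C^\infty_0(\R^2)$ equal to $1$ for $|x'|\le R$. An extension operator in $x'$ gives a linear extension $A\mapsto\tilde A$ from $\Omega$ to $\R^3$, with support in $Q$, which is bounded for the $L^2_\ul$ and $H^2_\ul$ norms. Functions on $\Omega$ written without a tilde are extended by zero.

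Let $\mathcal N$ be the set of vectors $\mu=\theta+i\eta$ with $\theta\in\mathbb S^1\times\{0\}$ and $\eta\in S_\theta$, the unit circle of the plane $\theta^\perp$. For $t\in\R$ and $\mu\in\mathcal N$ put
$$w_t(x)=\frac1{\cosh(\beta(x_3-t))},\qquad g_{\mu,t}(x)=\exp\big(-\beta^2(x_3-t-i\eta_3\,\theta\cdot x)^2\big).$$
The number $\beta\in(0,1]$ will be fixed in Proposition \ref{lin}. We have $\mu\cdot\nabla g_{\mu,t}=0$ and $g_{-\mu,t}=g_{\mu,t}$, and $\norm{w_t^{-1}\psi g_{\mu,t}}_{H^4}$ is bounded uniformly in $\mu$ and $t$. With $z=z_1+iz_2$, define also
\begin{equation}\label{Phi}
\Phi_\mu[V](x)=\frac{-i}{2\pi}\int_{|z_1|<3R}\frac{e^{z^2}}{z}\,\mu\cdot V(x-z_1\theta-z_2\eta)\,dz_1dz_2 .
\end{equation}

\begin{theorem}\label{cgo}
Let $\norm{A}_{H^2_\ul(\Omega)}+\norm{q}_{L^\infty(\Omega)}\le M$, $t\in\R$ and $\mu\in\mathcal N$. Let $g\in\mathcal C^\infty(\R^3)$ satisfy $\mu\cdot\nabla g=0$ and $\norm{w_t^{-1}\psi g}_{H^4}\le N$. For $\rho\ge\rho_0$, the equation $(-\Delta_A+q)u=0$ has a solution in $\Omega$ of the form
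$$u=w_te^{\rho\mu\cdot x}(a_\mu+r_\mu),\qquad \norm{u}_{H^2(\Omega)}\le Ce^{2R\rho},$$
where
\begin{gather}
\norm{a_\mu}_{H^s}\le C,\qquad \norm{a_\mu-w_t^{-1}\psi ge^{\Phi_\mu[\tilde A]}}_{H^s}\le C\rho^{-1/9},\label{ea}\\
\norm{r_\mu}_{H^\sigma}\le C\rho^{\sigma-1}\ \ (0\le\sigma\le2),\qquad \nabla r_\mu=\rho r_\mu^\flat+r_\mu^\natural,\qquad\norm{r^\natural_\mu}_{L^3}\le C\rho^{-1/2}.\label{er}
\end{gather}
If we take $g=g_{\mu,t}$ for every $\mu$, then for all $x$ and $\theta$
\begin{equation}\label{sq}
\int_{S_\theta}\big(|r_{\theta+i\eta}(x)|^2+|r^\flat_{\theta+i\eta}(x)|^2\big)\,d\eta\le C\rho^{-2}.
\end{equation}
The constants $\rho_0$ and $C$ depend only on $\omega$, $M$, $N$ and $\beta$.
\end{theorem}

\subsection{Principal parts of the CGO}
The factor $e^{z^2}$ in \eqref{Phi} makes the following bounds uniform as $\eta$ approaches the axis.

\begin{lemma}\label{transport}
Let $V\in H^2_\ul(\R^3)^3$ be supported in $\{|x'|\le2R\}$. Then $\Phi_{-\mu}[V]=\Phi_\mu[V]$. On each plane parallel to $\theta$ and $\eta$ we have $\mu\cdot\nabla\Phi_\mu[V]=-i\mu\cdot V$ for $|\theta\cdot x|<R$. Moreover, for $\sigma\ge0$ and $\mu,\mu'\in\mathcal N$,
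$$\norm{\Phi_\mu[V]}_{H^\sigma_\ul}\le C\norm{V}_{H^\sigma_\ul},\qquad \norm{\Phi_\mu[V]-\Phi_{\mu'}[V]}_{H^s_\ul}\le C|\mu-\mu'|^{1/4}\norm{V}_{H^2_\ul}.$$
\end{lemma}

\begin{proof}
The symmetry follows from the substitution $z\mapsto-z$. If $|\theta\cdot x|<R$, the integrand vanishes for $|z_1|\ge3R$, and the equation follows from $(\pd_{z_1}+i\pd_{z_2})(e^{z^2}/2\pi z)=\delta_0$. Since $|e^{z^2}|=e^{z_1^2-z_2^2}$, the function $(1+|z|)|e^{z^2}/z|$ is integrable on the strip $|z_1|<3R$. The two bounds now follow from Minkowski's inequality and from
\begin{equation}\label{transl}
\norm{V(\cdot-h)-V}_{H^s_\ul}\le C|h|^{1/4}\norm{V}_{H^2_\ul},
\end{equation}
which is obtained by interpolation between $H^1$ and $H^2$.
\end{proof}

\subsection{A right inverse of the conjugated operator}
Write $x=\tau\theta+y$ with $y\in\theta^\perp$, and set
$$\Sigma=\{|\tau|<R\},\qquad P_0=\Delta+2\rho\mu\cdot\nabla,\qquad \norm{h}_Y=\norm{h}+\operatorname*{ess\,sup}_\tau\norm{h(\tau,\cdot)}_{L^2(\theta^\perp)}.$$
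The Gaussian weight in the next proof plays the role of the convexified Carleman weight of \cite{FKSU,Ki}.

\begin{proposition}\label{inv}
Let $P=P_0+2iV\cdot(\nabla+\rho\mu)+W$, where $\norm{V}_{H^2_\ul}+\norm{W}_{H^1_\ul}+\norm{q}_{L^\infty}\le M$. There are $\rho_0$ and $C$, depending only on $R$ and $M$, such that the following holds for $\rho\ge\rho_0$.

{\rm (i)} For $h_1\in H^s$ and $h_2\in H^1$, the equation $Pb=h_1+h_2$ in $\Sigma$ has a solution with
$$\norm{b}_{H^s}\le C\big(\rho^{-1}\norm{h_1}_{H^s}+\rho^{-1/4}\norm{h_2}_{H^1}\big).$$

{\rm (ii)} There is a linear operator $G_\mu$ on $L^2$ such that $(P-q)G_\mu h=h$ in $\Sigma$, the operator $e^{i\rho\eta\cdot x}G_\mu e^{-i\rho\eta\cdot x}$ does not depend on $\eta$, and
\begin{gather}
\norm{P_0G_\mu h}+\rho^{1-\sigma}\norm{G_\mu h}_{H^\sigma}\le C\norm{h}\qquad(0\le\sigma\le2),\label{G2}\\
\norm{G_\mu h}_{L^\infty}\le C\rho^{-1/2}\norm{h}_Y.\label{Ginf}
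\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: factorization.} Let $k$ be the Fourier variable dual to $y$. Then
$$P_0=(\pd_\tau+\alpha_-)(\pd_\tau+\alpha_+),\qquad\alpha_\pm=\rho\pm|k+\rho\eta|,\qquad|\alpha_-|\le|k|,\qquad\alpha_+\ge\max(\rho,|k|).$$
Hence the Fourier multipliers $E=(\pd_\tau+\alpha_+)^{-1}$ and $Z=(\nabla+\rho\mu)E$ satisfy
\begin{equation}\label{EZ}
\norm{E}_{H^\sigma\to H^{\sigma+\vartheta}}\le C\rho^{\vartheta-1}\quad(0\le\vartheta\le1),\qquad\norm{Z}_{H^\sigma\to H^\sigma}\le3.
\end{equation}

\emph{Step 2: the other factor.} Let $S>1$ and $\alpha\in\R$. Consider $\pd_\tau+\alpha$ on $L^2(\R,e^{-S\tau^2}d\tau)$, with its maximal domain. Multiplication by $e^{-S\tau^2/2}$ and a translation turn it into $\pd_\tau+S\tau$ on $L^2(\R)$. This operator maps the $n$-th normalized Hermite function to $\sqrt{2Sn}$ times the preceding one. So $\pd_\tau+\alpha$ has a right inverse $T_\alpha$ of norm $(2S)^{-1/2}$, and $T_\alpha(\pd_\tau+\alpha)=1-\Pi_\alpha$, where $\Pi_\alpha$ is the orthogonal projection on the kernel. Consequently
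\begin{equation}\label{comm}
\pd_\tau T_\alpha=T_\alpha\pd_\tau+\Pi_\alpha,\qquad\pd_\tau^2T_\alpha=T_\alpha\pd_\tau^2+\Pi_\alpha\pd_\tau-\alpha\Pi_\alpha.
\end{equation}

Let $T$ act as $T_{\alpha_-(k)}$ for each $k$; it commutes with $\nabla_y$. Choose $\chi=\chi(\tau)\in\mathcal C_0^\infty((-2R,2R);[0,1])$ equal to $1$ on $[-R,R]$, and put $T_0=\chi T\chi$. Then
\begin{equation}\label{PE}
P_0ET_0f=\chi^2f+\chi'T\chi f,
\end{equation}
which equals $f$ in $\Sigma$. Let $\varpi=\exp(-\frac S2\min(\tau^2,4R^2))$ and $\norm{f}_\varpi=\norm{\varpi f}$, a norm equivalent to $\norm f$. From \eqref{comm} and $|\alpha_-|\le|k|$ we get, for multi-indices $J$ of length $1$ or $2$,
\begin{equation}\label{T0}
\norm{T_0f}_\varpi\le(2S)^{-1/2}\norm{f}_\varpi,\qquad\norm{[\pd^J,T_0]f}\le C_S\norm{f}_{H^{|J|-1}}.
\end{equation}
In particular $T_0$ is bounded on $H^\sigma$ for $0\le\sigma\le2$, uniformly in $\rho$ and $\mu$.

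\emph{Step 3: the first order term.} Put $K=2iV\cdot ZT_0$. Since $[Z,\varpi]=\theta\varpi'E-Z\varpi'E$, we have $\norm{Zf}_\varpi\le4\norm{f}_\varpi$ when $\rho$ is large in terms of $S$. As $\norm{V}_{L^\infty}\le CM$, we can fix $S$ so that $\norm{Kf}_\varpi\le\frac14\norm{f}_\varpi$ for large $\rho$. For $|J|=2$,
$$\pd^JKf=K\pd^Jf+2iV\cdot Z[\pd^J,T_0]f+2i[\pd^J,V]\cdot ZT_0f.$$
By \eqref{prod}, \eqref{EZ} and \eqref{T0}, the last two terms have $L^2$ norm at most $C\norm{f}_{H^s}$. Write $[f]=\sum_{|J|=2}\norm{\pd^Jf}_\varpi$. Since $s<2$, interpolation gives $[Kf]\le\frac12[f]+C_1\norm{f}_\varpi$. Thus $K$ has norm at most $1/2$ for the equivalent norm $[f]+4C_1\norm{f}_\varpi$ of $H^2$.

It follows that $(1+K)^{-1}$ is uniformly bounded on $L^2$ and on $H^2$, hence on the intermediate spaces. The operator $G=ET_0(1+K)^{-1}$ satisfies $(P-W)Gh=h$ in $\Sigma$ and
\begin{equation}\label{G}
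\norm{G}_{H^\sigma\to H^{\sigma+\vartheta}}\le C\rho^{\vartheta-1},\qquad0\le\sigma\le2,\quad0\le\vartheta\le1.
\end{equation}

\emph{Step 4: the zero order terms.} By \eqref{prod}, $W$ maps $H^s$ to $H^1$, and $W-q$ maps $H^{3/4}$ to $L^2$. By \eqref{G}, the norms of $WG$ on $H^1$ and of $(W-q)G$ on $L^2$ are $O(\rho^{-1/4})$. We obtain (i) with
$$b=Gh_1+G(1+WG)^{-1}(h_2-WGh_1).$$
For (ii), take $G_\mu=G(1+(W-q)G)^{-1}$. The operators $E$, $Z$ and $T$ depend on $\eta$ only through $k+\rho\eta$, which gives the stated independence. Estimate \eqref{G2} follows from \eqref{PE}, \eqref{G} and $\Delta=P_0-2\rho\mu\cdot\nabla$.

\emph{Step 5: proof of \eqref{Ginf}.} We have $r:=G_\mu h=ET_0f$, where $\norm f\le C\norm h$ and
\begin{equation}\label{feq}
f=h-2iV\cdot ZT_0f-(W-q)r.
\end{equation}
For $\chi_1\in\{\chi,\chi'\}$, since $\alpha_-$ is real,
$$\norm{\pd_\tau(\chi_1T\chi f)}\le\norm{(\pd_\tau+\alpha_-)\chi_1T\chi f}=\norm{\chi_1\chi f+\chi_1'T\chi f}\le C\norm h.$$
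Hence $\chi'T\chi f$, $ZT_0f$, $r$ and $\nabla_yr$ are bounded by $C\norm h$ in $H^1(\R_\tau;L^2_y)$, and therefore in $Y$. The traces of $W$ on planes are uniformly bounded in $L^4$ on unit discs, and $H^1\subset L^4$ in dimension two. So $\norm{Wr}_Y\le C\norm h$. By \eqref{feq} and \eqref{PE}, the function $f_1=P_0r$ satisfies $\norm{f_1}_Y\le C\norm h_Y$, and it vanishes for $|\tau|\ge2R$.

For almost every $k$, the partial Fourier transform of $r$ is the convolution in $\tau$ of that of $f_1$ with a kernel $\Gamma_k$. Since $|\alpha_-|\le\alpha_+$,
$$|\Gamma_k(\tau)|\le\int_\R e^{-|\alpha_-||\tau-\tau'|-\alpha_+|\tau'|}d\tau'\le\frac4{\alpha_+}e^{-|\alpha_-||\tau|/2}.$$
Polar coordinates centred at $-\rho\eta$ give
$$\int|\Gamma_k(\tau)|^2dk\le32\pi\int_0^\infty e^{-|\rho-\varrho||\tau|}\frac{\varrho\,d\varrho}{(\rho+\varrho)^2}\le\frac{16\pi}{\rho|\tau|}.$$
By the Cauchy--Schwarz inequality in $k$,
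$$|r(\tau,y)|\le C\rho^{-1/2}\int_{-2R}^{2R}|\tau-\tau'|^{-1/2}\norm{f_1(\tau',\cdot)}_{L^2(\theta^\perp)}d\tau'\le C\rho^{-1/2}\norm h_Y.\qedhere$$
\end{proof}

\subsection{Remainder terms of the CGO solutions}
We now prove Theorem \ref{cgo}. Put $V=\tilde A-i\nabla\ln w_t$ and $W=i\dv V-V\cdot V$. These are bounded in $H^2_\ul$ and $H^1_\ul$ respectively, and
$$w_t^{-1}e^{-\rho\mu\cdot x}\Delta_{\tilde A}\,e^{\rho\mu\cdot x}w_t=P.$$

As in \cite{KU}, we first smooth the potential. Let $A^\sharp$ be a mollification of $\tilde A$ at scale $\rho^{-4/9}$. It is bounded in $H^2_\ul$, its $H^4_\ul$ norm is $O(\rho^{8/9})$, and $\norm{\tilde A-A^\sharp}_{H^s_\ul}\le C\rho^{-1/9}$ by \eqref{transl}. Let $a^\sharp=w_t^{-1}\psi ge^{\Phi_\mu[A^\sharp]}$. We use Lemma \ref{transport}, \eqref{prod} and Moser's inequality $\norm{e^\Phi}_{H^4_\ul}\le C(\norm\Phi_{L^\infty})(1+\norm\Phi_{H^4_\ul})$. They show that $a^\sharp$ satisfies \eqref{ea} and that $\norm{a^\sharp}_{H^4}\le C\rho^{8/9}$. The transport equation gives $Pa^\sharp=h_1+h_2$ in $Q$, with
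$$h_1=\Delta a^\sharp+2iV\cdot\nabla a^\sharp+2i\rho\mu\cdot(\tilde A-A^\sharp)a^\sharp,\qquad h_2=Wa^\sharp.$$
Here $\norm{h_1}_{H^s}\le C\rho^{8/9}$ and $\norm{h_2}_{H^1}\le C$. With $b$ from Proposition \ref{inv}(i), set
$$a_\mu=a^\sharp-b,\qquad r_\mu=G_\mu(qa_\mu).$$
Then $(P-q)(a_\mu+r_\mu)=0$ in $Q$, and \eqref{ea} and the first part of \eqref{er} hold. Since $u$ solves the equation in $Q$, interior regularity gives $\norm u_{H^2(\Omega)}\le C\norm u_{H^1(Q)}\le Ce^{2R\rho}$.

Take $\varsigma\in\mathcal C_0^\infty(\R^3)$ equal to $1$ for $|\xi|\le4$, and put
$$r^\flat_\mu=\rho^{-1}\nabla\varsigma(D/\rho)r_\mu,\qquad r_\mu^\natural=\nabla(1-\varsigma(D/\rho))r_\mu.$$
The symbol of $P_0$ has modulus at least $|\xi|^2/2$ for $|\xi|\ge4\rho$. So $\norm{r_\mu^\natural}_{H^{1/2}}\le C\rho^{-1/2}\norm{P_0r_\mu}$, and \eqref{er} follows from $H^{1/2}\subset L^3$.

It remains to prove \eqref{sq}. All the operators used above are strongly continuous in $\mu$ on $L^2$. Thus $a_\mu$ and $r_\mu$ are continuous in $\mu$ with values in $L^2$, and by interpolation with values in $L^\infty$. For $c\in L^2(S_\theta)$ let
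$$H=\int_{S_\theta}c(\eta)e^{i\rho\eta\cdot y}a_{\theta+i\eta}\,d\eta.$$
The traces $a_\mu(\tau,\cdot)$ are uniformly bounded in $H^{3/4}(\theta^\perp)$. By Lemma \ref{A1} on the circle $\rho S_\theta$, every $\phi\in L^2(\theta^\perp)$ of norm one satisfies
$$\Big|\int H(\tau,y)\phi(y)dy\Big|\le C\int_{S_\theta}|c(\eta)|\,\norm{e^{i\rho\eta\cdot y}\phi}_{H^{-3/4}(\theta^\perp)}d\eta\le C\rho^{-1/2}\norm c_{L^2(S_\theta)}.$$
As $q$ is bounded and vanishes outside $\Sigma$, we get $\norm{qH}_Y\le C\rho^{-1/2}\norm c_{L^2(S_\theta)}$. Apply to $qH$ the operator $e^{i\rho\eta\cdot x}G_\mu e^{-i\rho\eta\cdot x}$, which is independent of $\eta$. By \eqref{Ginf},
$$\Big|\int_{S_\theta}c(\eta)e^{i\rho\eta\cdot x}r_{\theta+i\eta}(x)\,d\eta\Big|\le C\rho^{-1}\norm c_{L^2(S_\theta)}\quad\text{for every }x.$$
The supremum over $c$ gives \eqref{sq} for $r_\mu$. The function $r_\mu^\flat$ is the convolution of $r_\mu$ with a kernel which is independent of $\mu$ and bounded in $L^1$. Minkowski's inequality completes the proof of Theorem \ref{cgo}.

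\section{Stability results on the whole boundary}

We prove Theorems \ref{t1} and \ref{t2} together. We set $(m,l)=(1,0)$ in the first case and $l=m$ in the second. We write $B_\lambda=\{\xi\in\R^3:|\xi|\le\lambda\}$ and $\hat f(\xi)=\int fe^{-ix\cdot\xi}dx$.

\subsection{A linear estimate}
For $\xi'\neq0$, the set $\mathcal N_\xi=\{\mu\in\mathcal N:\mu\cdot\xi=0\}$ consists of four vectors $\pm\theta\pm i\eta$. For $F=(V,p)\in L^2_\ul(\Omega)^3\times L^2_\ul(\Omega)$ put
$$J_{\mu,t}F(\xi)=\int_\Omega(p-2i\mu\cdot V)\,g_{\mu,t}^2\,e^{-ix\cdot\xi}dx,\qquad J_tF(\xi)=\max_{\mu\in\mathcal N_\xi}|J_{\mu,t}F(\xi)|.$$
Given $t_0\in\R$, we write $\mathsf S[h(t)]=\sup_te^{-\beta|t-t_0|}h(t)$. No constant will depend on $t_0$.

\begin{proposition}\label{lin}
Let $\beta_0$ be as in Lemma \ref{A2}. There are $\beta\in(0,\beta_0]$ and $C$, depending only on $\omega$ and $m$, such that, if $\dv V=0$ in $\Omega$, $\lambda\ge1$ and $k,k'\in\{0,\dots,m+1\}$, then
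$$\mathsf S\big[\norm{w_t^2F}\big]\le C\Big(\mathsf S\big[\norm{J_tF}_{L^2(B_\lambda)}\big]+\lambda^{-k}\norm{w_{t_0}V}_{H^k(\Omega)}+\lambda^{-k'}\norm{w_{t_0}p}_{H^{k'}(\Omega)}\Big).$$
\end{proposition}

\begin{proof}
In this proof $C$ is independent of $\beta$. Put $y_3=\beta(x_3-t)$ and $\chi_t=e^{-2y_3^2}$. In $\Omega$ we have $g_{\mu,t}^2-\chi_t=w_t^2\,b(x',y_3)$, where
$$b=\psi(x')\cosh^2(y_3)\big(e^{-2(y_3-i\beta\eta_3\theta\cdot x)^2}-e^{-2y_3^2}\big).$$
In the variables $(x',y_3)$, $\norm b_{H^s}\le C\beta$. Let $f(x',y_3)=(w_t^2F)(x',t+y_3/\beta)$. Lemma \ref{A1}, applied in these variables, gives
$$\big|\widehat{\chi_tp}(\xi)-2i\mu\cdot\widehat{\chi_tV}(\xi)-J_{\mu,t}F(\xi)\big|\le Cf^*_s(\xi',\xi_3/\beta).$$
The right side has $L^2$ norm at most $C\beta^{1/2}\norm f=C\beta\norm{w_t^2F}$.

The four elements of $\mathcal N_\xi$ separate $\widehat{\chi_tp}$, $\theta\cdot\widehat{\chi_tV}$ and $\eta\cdot\widehat{\chi_tV}$, and $(\theta,\eta)$ is an orthonormal basis of $\xi^\perp$. Also $|\dv(\chi_tV)|\le C\beta w_t^2|V|$ in $\Omega$. Plancherel's theorem and Lemma \ref{A3} therefore give
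\begin{equation}\label{lin1}
\norm{\chi_tF}\le C\big(\norm{J_tF}_{L^2(B_\lambda)}+\beta\norm{w_t^2F}+\norm{\widehat{\chi_tF}}_{L^2(\R^3\setminus B_\lambda)}\big).
\end{equation}

Extension by zero is bounded from $H^{1/4}(\Omega)$ to $H^{1/4}(\R^3)$. For $k\ge1$ and $\epsilon>0$, interpolation in $\Omega$ and Young's inequality yield
$$\norm{\hat h}_{L^2(\R^3\setminus B_\lambda)}\le C\lambda^{-1/4}\norm h_{H^{1/4}(\Omega)}\le\epsilon\norm h+C_\epsilon\lambda^{-k}\norm h_{H^k(\Omega)}.$$
The inequality between the outer terms is trivial for $k=0$, and it requires no boundary condition on $h$. We apply it to $\chi_tV$ and $\chi_tp$, and absorb the terms containing $\epsilon$ in \eqref{lin1}. The functions $e^{-\beta|t-t_0|}\chi_t/w_{t_0}$ are uniformly bounded together with each of their derivatives. Hence
$$\mathsf S\big[\norm{\chi_tF}\big]\le C\mathcal R+C\beta\,\mathsf S\big[\norm{w_t^2F}\big],$$
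where $\mathcal R$ is the sum in parentheses in the statement.

Cutting $\Omega$ into the pieces $|y_3-n|\le1/2$ gives $\norm{w_t^2F}\le C\sum_{n\in\mathbb Z}e^{-2|n|}\norm{\chi_{t+n/\beta}F}$. So $\mathsf S[\norm{w_t^2F}]\le C\mathsf S[\norm{\chi_tF}]$. These quantities are finite, and it suffices to take $\beta$ small.
\end{proof}

This value of $\beta$ is fixed from now on.

\subsection{Choice of gauge and integral identity}
Let $A^0=A_1-A_2$ and $q=q_1-q_2$. As in \cite{Tz,CP}, we solve $\Delta\varphi=\dv A^0$ with $\varphi|_{\pd\Omega}=0$; here this is done by Lemma \ref{A2}. Since $\Delta_{A_2+\nabla\varphi}=e^{-i\varphi}\Delta_{A_2}e^{i\varphi}$, the pair $(A_2+\nabla\varphi,q_2)$ is admissible and has the same DN map as $(A_2,q_2)$. In the rest of this section $A_2$ stands for $A_2+\nabla\varphi$, and $A=A_1-A_2$. Then \eqref{H0} holds with $CM$ in place of $M$, $\dv A=0$, $dA=dA^0$, and
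\begin{equation}\label{D}
\norm{w_tA}_{H^{m+1}(\Omega)}\le C\mathcal D(t),\qquad\mathcal D(t):=\norm{w_tA^0}_{H^{m+1}(\Omega)}+\norm{w_tq}_{H^l(\Omega)}\le C.
\end{equation}

Let $u,v\in H^2(\Omega)$ solve $(-\Delta_{A_1}+q_1)u=0$ and $(-\Delta_{-A_2}+q_2)v=0$. Green's formula gives the usual identity
\begin{equation}\label{id}
\begin{aligned}
I(u,v)&:=\int_\Omega\big[iA\cdot(u\nabla v-v\nabla u)+(A\cdot(A_1+A_2)+q)uv\big]dx\\
&=\int_{\pd\Omega}v\,(\Lambda_{A_1,q_1}-\Lambda_{A_2,q_2})u\,d\sigma.
\end{aligned}
\end{equation}
For $\mu_1,\mu_2\in\mathcal N$ with $\rho(\mu_1-\mu_2)=-i\xi$ and $\xi\in\R^3$, Theorem \ref{cgo} provides such solutions of the form
$$u=w_te^{\rho\mu_1\cdot x}b_1,\qquad v=w_te^{-\rho\mu_2\cdot x}b_2,\qquad b_j=a_j+r_j.$$
By Lemma \ref{transport}, the exponents in the principal parts of $a_1$ and $a_2$ are $\Phi_{\mu_1}[\tilde A_1]$ and $-\Phi_{\mu_2}[\tilde A_2]$. For these solutions $I(u,v)$ equals
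\begin{equation}\label{B}
\begin{aligned}
\mathcal I(b_1,b_2):=\int_\Omega w_t^2e^{-ix\cdot\xi}\Big\{&\big[q-i\rho(\mu_1+\mu_2)\cdot A+(A_1+A_2)\cdot A\big]b_1b_2\\
&+iA\cdot(b_1\nabla b_2-b_2\nabla b_1)\Big\}dx,
\end{aligned}
\end{equation}
so that
\begin{equation}\label{data}
|\mathcal I(b_1,b_2)|\le Ce^{4R\rho}\gamma.
\end{equation}
The data enter the proof only through \eqref{data}, which remains true if $\gamma$ is increased. We may therefore assume $\gamma>0$.

\subsection{Smallness of the magnetic potential}
We first prove stability without a rate. The removal of the factor $e^\Phi$ below is a variant of arguments in \cite{ER,FKSU}.

\begin{lemma}\label{small}
For each $\epsilon>0$ there is $\gamma_0>0$, depending only on $\epsilon$, $\omega$, $m$ and $M$, such that $\gamma\le\gamma_0$ implies $\norm A_{L^2_\ul(\Omega)}\le\epsilon$.
\end{lemma}

\begin{proof}
Suppose not. After translations in $x_3$, we find a sequence of pairs as above with $\gamma_n\to0$ and $\norm{A^n}_{L^2(\Omega_0)}\ge\epsilon$. The $\tilde A^n$ are bounded in $H^2_\ul$, so a subsequence converges locally uniformly to some $V\in H^2_\ul$. In $\Omega$ we have $\dv V=0$ and $V\not\equiv0$.

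Fix $\mu=\theta+i\eta\in\mathcal N$ with $\eta\ne\pm e_3$. The vector $e=\theta\times\eta$ has a nonzero third component. Take $k\in\mathbb N$ and $\phi,\phi_1\in\mathcal C_0^\infty(\R)$ with $\phi_1\phi=\phi$. Use $\mu_1=\mu_2=\mu$ and $t=0$, with $g=(\mu\cdot x)^k\phi(e\cdot x)$ for $u$ and $g=\phi_1(e\cdot x)$ for $v$. In both cases $\mu\cdot\nabla g=0$ and $\psi g$ has compact support. The $b_j$ are bounded in $H^1$ and differ from their principal parts by $O(\rho^{-1/9})$ in $L^2$. Dividing \eqref{data} by $\rho$ gives
$$\Big|\int_\Omega\mu\cdot A^n\,e^{\Phi_\mu[\tilde A^n]}(\mu\cdot x)^k\phi(e\cdot x)\,dx\Big|\le C(e^{4R\rho}\gamma_n+\rho^{-1/9}),$$
with $C$ independent of $n$ and $\rho$. Let $n\to\infty$ and then $\rho\to\infty$. The same integral with $V$ in place of $A^n$ vanishes.

On the plane $e\cdot x=\sigma$ use the coordinate $z=\mu\cdot x$. The section $U$ of $\Omega$ by this plane is an affine image of $\omega$. Put $f=-\frac i2\mu\cdot V\,1_U$ and $\Phi=\Phi_\mu[V]$, so that $\bar\pd\Phi=f$ in $U$. For almost every $\sigma$ we have shown that
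$$\int_Ufe^\Phi z^k=0\qquad\text{for all }k\ge0.$$

Let $\Phi_0=(\pi z)^{-1}*f$. The function $\Phi_0-\Phi$ is continuous on $\overline U$ and holomorphic in $U$, and $\mathbb C\setminus\overline U$ is connected. By Mergelyan's theorem, $z^ke^{\Phi_0-\Phi}$ is a uniform limit of polynomials on $\overline U$. Hence $\int fe^{\Phi_0}z^k=0$ for all $k$. Next, $e^{\Phi_0}-1=(\pi z)^{-1}*(fe^{\Phi_0})$, since both sides vanish at infinity and have the same $\bar\pd$ derivative. The Laurent series of the right side at infinity is zero. As $\Phi_0\to0$ at infinity, we get $\Phi_0=0$ for large $|z|$. This means that $\int fz^k=0$ for all $k$, so $f$ annihilates all entire functions.

On each of these planes $g_{\mu,t}$ is an entire function of $z$, and $e^{-ix\cdot\xi}$ is constant if $\xi$ is parallel to $e$. Thus $F=(V|_\Omega,0)$ satisfies $J_tF(\xi)=0$ for all $t$, whenever $\xi'\neq0$ and $\xi_3\ne0$. Proposition \ref{lin} with $k=2$ and $\lambda\to\infty$ gives $V=0$ in $\Omega$, a contradiction.
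\end{proof}

\subsection{The main inequality}

\begin{proposition}\label{key}
Write $\ell=\ell(\gamma)$. There is $C$, depending only on $\omega$, $m$ and $M$, such that for all $t_0\in\R$
\begin{equation}\label{keyeq}
\ell\,\norm A_{L^2(\Omega_{t_0})}+\norm q_{L^2(\Omega_{t_0})}\le C\big(e^{-\ell/2}+\ell^{-l}\mathcal D(t_0)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa\in(0,1]$, $\rho\ge\max(\rho_0,1/\kappa)$, $\lambda=\kappa\rho$, and
$$F=(\rho A,q),\qquad\delta=\rho^{-1/9}+\kappa^{1/4}+\norm A_{L^2_\ul(\Omega)}^{1/8}.$$
We claim that, with $C$ independent of $\kappa$, $\rho$ and $t$,
\begin{equation}\label{claim}
\norm{J_tF}_{L^2(B_\lambda)}\le Ce^{5R\rho}\gamma+C\delta\norm{w_t^2F}.
\end{equation}
For $\xi\in B_\lambda$ with $\xi'\ne0$ and $\mu=\theta+i\eta\in\mathcal N_\xi$, set
$$\eta_j=\sqrt{1-\frac{|\xi|^2}{4\rho^2}}\;\eta+(-1)^j\frac{\xi}{2\rho},\qquad\mu_j=\theta+i\eta_j\in\mathcal N.$$
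Then $\rho(\eta_2-\eta_1)=\xi$ and $|\mu_j-\mu|\le\kappa$. Take the solutions of Section 3.2 with $g=g_{\mu_j,t}$, and write
\begin{equation}\label{split}
\mathcal I(b_1,b_2)=\mathcal I(a_1,a_2)+\mathcal I(r_1,b_2)+\mathcal I(a_1,r_2).
\end{equation}

\emph{The first term.} We have
$$\Phi_{\mu_1}[\tilde A_1]-\Phi_{\mu_2}[\tilde A_2]=\Phi_{\mu_1}[\tilde A]+\big(\Phi_{\mu_1}[\tilde A_2]-\Phi_{\mu_2}[\tilde A_2]\big).$$
By interpolation, $\norm{\tilde A}_{H^s_\ul}\le C\norm A_{L^2_\ul(\Omega)}^{1/8}$. So Lemma \ref{transport} bounds this expression by $C\delta$ in $H^s_\ul$. Also $\norm{w_t^{-1}\psi(g_{\mu_j,t}-g_{\mu,t})}_{H^s}\le C\kappa$. By \eqref{ea} and \eqref{prod},
\begin{gather*}
\norm{a_1a_2-w_t^{-2}\psi^2g_{\mu,t}^2}_{H^s}+|\mu_1+\mu_2-2\mu|\,\norm{a_1a_2}_{H^s}\le C\delta,\\
\norm{(\tilde A_1+\tilde A_2)a_1a_2+i(a_1\nabla a_2-a_2\nabla a_1)}_{H^{3/4}}\le C.
\end{gather*}
Inserting these bounds in \eqref{B} gives, in the notation of Lemma \ref{A1},
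$$|\mathcal I(a_1,a_2)-J_{\mu,t}F(\xi)|\le C\delta\,(w_t^2F)^*_s(\xi)+C(w_t^2A)^*_{3/4}(\xi).$$
By that lemma, the $L^2(B_\lambda)$ norm of the right side is at most $C(\delta+\rho^{-1/4})\norm{w_t^2F}$.

\emph{The other two terms.} By \eqref{ea} and \eqref{er}, $\norm{b_2}_{H^1}+\rho^{-1}\norm{\nabla b_2}_{H^{3/4}}\le C$. Let $h_{\mu_1}$ be the vector formed by all products of a component of $w_t^2F$ with a component of $(r_1,r_1^\flat)$. It depends on $(\xi,\mu)$ only through $\mu_1$. Substituting $\nabla r_1=\rho r_1^\flat+r_1^\natural$ in \eqref{B}, we get
\begin{equation}\label{second}
|\mathcal I(r_1,b_2)|\le C(h_{\mu_1})^*_{3/4}(\xi)+\norm{w_t^2A}\,\norm{b_2}_{L^6}\norm{r_1^\natural}_{L^3}.
\end{equation}
The last term is at most $C\rho^{-3/2}\norm{w_t^2F}$, so its $L^2(B_\lambda)$ norm is at most $C\kappa^{3/2}\norm{w_t^2F}$.

To integrate the first term we change variables twice. The map $(\theta,\xi)\mapsto\xi$, with $\xi\in\theta^\perp$, covers $\{\xi'\ne0\}$ twice and has Jacobian $|\xi'|$. For fixed $\theta$, the map $(\eta_1,\eta_2)\mapsto\rho(\eta_2-\eta_1)$ covers $\{\xi\in\theta^\perp:0<|\xi|<2\rho\}$ twice, with Jacobian $\rho^2|\eta_1\times\eta_2|\le\rho|\xi|$. The four sheets correspond to the four elements of $\mathcal N_\xi$. Therefore
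\begin{align*}
\int_{B_\lambda}\sum_{\mu\in\mathcal N_\xi}(h_{\mu_1})^*_{3/4}(\xi)^2d\xi
&\le\lambda^2\int_{\mathbb S^1}\int_{S_\theta}\int_{S_\theta}(h_{\theta+i\eta_1})^*_{3/4}\big(\rho(\eta_2-\eta_1)\big)^2\,\rho\,d\eta_2\,d\eta_1\,d\theta\\
&\le C\lambda^2\int_{\mathbb S^1}\int_{S_\theta}\norm{h_{\theta+i\eta_1}}^2d\eta_1\,d\theta\le C\kappa^2\norm{w_t^2F}^2.
\end{align*}
The second inequality is the estimate on circles in Lemma \ref{A1}, and the third is \eqref{sq}. The term $\mathcal I(a_1,r_2)$ is estimated in the same way, integrating first in $\eta_1$. Together with \eqref{data} and \eqref{split}, this proves \eqref{claim}.

\emph{Absorption.} Insert \eqref{claim} in Proposition \ref{lin}, with $k=m+1$ and $k'=l$. By Lemma \ref{small}, we can fix $\kappa$, $\rho_1$ and $\gamma_0$ so that the term containing $\delta$ is absorbed whenever $\rho\ge\rho_1$ and $\gamma\le\gamma_0$. In view of \eqref{D},
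$$\rho\norm A_{L^2(\Omega_{t_0})}+\norm q_{L^2(\Omega_{t_0})}\le C\big(e^{5R\rho}\gamma+\rho^{-l}\mathcal D(t_0)\big).$$
If $\gamma$ is below a fixed threshold we may take $\rho=\ell/(10R)$, and \eqref{keyeq} follows because $\gamma\le4e^{-\ell}$ for $\gamma\le1$. Above that threshold $1\le\ell\le C$, and \eqref{keyeq} follows directly from \eqref{D}.
\end{proof}

\subsection{Recovery of the magnetic field}
We prove Theorem \ref{t1}. With $l=0$, \eqref{keyeq} gives $\norm A_{L^2(\Omega_t)}\le C\ell^{-1}$. Interpolation with the $H^2$ bound gives
$$e_1(t):=\norm{dA^0}_{L^2(\Omega_t)}\le C\ell^{-1/2},$$
which is the first assertion.

For the second, the Gagliardo--Nirenberg inequality gives $e_1(t)\le C\norm{A^0}_{L^1(\Omega_t)}^{2/7}\norm{A^0}_{H^2(\Omega_t)}^{5/7}$. By H\"older's inequality with exponents $9/4$ and $9/5$,
\begin{equation}\label{GN}
\int_\R e_1(t)^{14/9}dt\le C\norm{A^0}_{L^1(\Omega)}^{4/9}\norm{A^0}_{H^2(\Omega)}^{10/9}\le C.
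\end{equation}
Hence $2\norm{dA^0}_{L^2(\Omega)}^2=\int e_1^2\,dt\le C(\sup e_1)^{4/9}\le C\ell^{-2/9}$.

\subsection{Recovery of the electric potential and the optimal rate}
We prove Theorem \ref{t2}, so now $l=m$. We have $\norm A_{H^1(\Omega_t)}\le C(\ell\norm A_{L^2(\Omega_t)}+\ell^{-m}\norm A_{H^{m+1}(\Omega_t)})$. Thus \eqref{keyeq} and \eqref{D} give
\begin{equation}\label{loc}
e_2(t):=\norm{dA^0}_{L^2(\Omega_t)}+\norm q_{L^2(\Omega_t)}\le C\big(e^{-\ell/2}+\ell^{-m}\mathcal D(t)\big).
\end{equation}
Since $\mathcal D$ is bounded, this proves \eqref{main}.

Assume now \eqref{H2} and \eqref{H3}. Then $\int\mathcal D^2dt\le C$. The Gagliardo--Nirenberg inequality also gives
$$\norm q_{L^2(\Omega_t)}\le C\norm q_{L^1(\Omega_t)}^{2/5}\norm q_{H^1(\Omega_t)}^{3/5}\le C\norm q_{L^1(\Omega_t)}^{2/7}\norm q_{H^1(\Omega_t)}^{5/7},$$
so $\int e_2^{14/9}dt\le C$ as in \eqref{GN}. Distinguishing which term on the right of \eqref{loc} is the larger, we find
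$$e_2(t)^2\le Ce^{-2\ell/9}e_2(t)^{14/9}+C\ell^{-2m}\mathcal D(t)^2.$$
Integration in $t$ gives the estimate in $L^2(\Omega)$.

\section{Stability results from measurements on a part of the boundary}

We reduce Theorem \ref{t3} to the case of full data by the cutoff argument of \cite{B,KS}. Here $A_2$ again denotes the original potential. We may decrease $d$ so that the distance to $\pd\Omega$ is $\mathcal C^2$ in $\mathcal O_{2d}$. We use the following case of the unique continuation estimate \cite[Lemma 4.1]{KS}.

\begin{lemma}\label{ucp}
Let $A$ be real and $\norm A_{\mathcal C^2(\overline\Omega)},\norm q_{L^\infty(\Omega)}\le M$. There are $C,\alpha_1,\alpha_2,\lambda_0>0$, depending only on $\omega$, $\Gamma_0$, $d$ and $M$, with the following property. If $U\in H^2(\Omega)\cap H^1_0(\Omega)$ and $(-\Delta_A+q)U=0$ in $\mathcal O_d$, then for $\lambda\ge\lambda_0$
$$\norm U_{H^1(\mathcal O_{d/2}\setminus\mathcal O_{d/4})}\le C\big(e^{-\alpha_1\lambda}\norm U_{H^2(\Omega)}+e^{\alpha_2\lambda}\norm{\pd_\nu U}_{L^2(\Gamma_0\times\R)}\big).$$
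\end{lemma}

\begin{proof}[Proof of Theorem \ref{t3}]
Write $L_j=-\Delta_{A_j}+q_j$. Let $u,v$ be as in \eqref{id}, with traces of norm one in $H^{3/2}(\pd\Omega)$. Let $u_2$ solve $L_2u_2=0$ with the same trace as $u$, and put $U=u-u_2$. The resolvent bounds, which pass to the transposed operators, and elliptic regularity bound $u$, $v$ and $U$ in $H^2(\Omega)$. The function $L_2U=(L_2-L_1)u$ vanishes in $\mathcal O_d$, and $\norm{\pd_\nu U}_{L^2(\Gamma_0\times\R)}\le\gamma'$.

Let $\Theta(x')$ be smooth, equal to $0$ in $\mathcal O_{d/4}$ and to $1$ in $\Omega\setminus\mathcal O_{d/2}$. Since $\int_\Omega vL_2(\Theta U)dx=0$,
$$I(u,v)=\int_\Omega v(L_1-L_2)u\,dx=-\int_\Omega v\,\Theta L_2U\,dx=\int_\Omega v\,[L_2,\Theta]U\,dx.$$
By \eqref{id} and Lemma \ref{ucp}, $\gamma\le C(e^{-\alpha_1\lambda}+e^{\alpha_2\lambda}\gamma')$ for all $\lambda\ge\lambda_0$. For small $\gamma'$ this gives $\gamma\le C(\gamma')^{\alpha_1/(\alpha_1+\alpha_2)}$. As $\ell\ge1$, we have $\ell(\gamma')\le C\ell(\gamma)$ in all cases, and the theorem follows.
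\end{proof}

\section{Optimality}

The use of a high angular frequency comes from Mandache \cite{Ma}. We keep the coefficients real by comparing a potential with a rotated copy of itself.

\begin{proof}[Proof of Theorem \ref{t4}]
(i) Take concentric balls $B'\subset B\Subset\Omega$ with radii in the ratio $1:2$. Let $\vartheta$ be the angle about their vertical axis. Fix a real, nonzero, axisymmetric $h\in\mathcal C_0^\infty(B')$ vanishing near that axis, and put $h_n=h\cos(n\vartheta)$. Consider either
$$(A_\pm,q_\pm)=(\pm n^{-m-1}h_ne_3,\,0)\qquad\text{or}\qquad(A_\pm,q_\pm)=(0,\,\pm n^{-m}h_n).$$
If $h$ is small, the a priori bounds hold and the Dirichlet forms are uniformly coercive in $\Omega$ and in $B$. The lower bounds $cn^{-m}$ follow from $\norm{h_n}\ge c$ and $\norm{\nabla_{x'}h_n}\ge cn$.

Let $\Lambda^B_\pm$ and $\Lambda_0^B$ be the DN maps of the ball $B$ for these coefficients and for the Laplacian. Put $D_\pm(f,g)=\int_{\pd B}g\,(\Lambda^B_\pm-\Lambda^B_0)f$, and let $\mathcal Hf$ be the harmonic extension of $f$. We apply the identity \eqref{id} in $B$, with the zero coefficients first as the second pair and then as the first. This gives
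$$|D_\pm(f,g)|\le C\min\big(\norm f_{H^{1/2}(\pd B)}\norm{\mathcal Hg}_{H^1(B')},\ \norm{\mathcal Hf}_{H^1(B')}\norm g_{H^{1/2}(\pd B)}\big).$$
If $f$ contains only spherical harmonics of degree at least $n/2$, homogeneity and orthogonality give $\norm{\mathcal Hf}_{H^1(B')}\le C2^{-n/2}\norm f_{H^{1/2}(\pd B)}$.

Now let $f,g$ be spherical harmonics of degree less than $n/2$, with azimuthal orders $j,j'$. The rotation by $\pi/n$ exchanges the two pairs of coefficients, so
$$D_\mp(f,g)=e^{i\pi(j+j')/n}D_\pm(f,g).$$
Since $|j+j'|<n$, applying this twice shows that both values vanish unless $j+j'=0$. If $j+j'=0$, they are equal. Thus $D_+-D_-$ vanishes on the harmonics of degree less than $n/2$, and
$$\norm{\Lambda_+^B-\Lambda_-^B}_{\mathcal B(H^{1/2}(\pd B),H^{-1/2}(\pd B))}\le C2^{-n/2}.$$

The integrand in \eqref{id} is supported in $B$, so $|I(u,v)|\le C2^{-n/2}\norm u_{H^1(\Omega)}\norm v_{H^1(\Omega)}$. By coercivity, the difference of the DN maps of $\Omega$ is $O(2^{-n/2})$ from $H^{3/2}$ to $H^{-1/2}$. By elliptic regularity it is $O(1)$ from $H^{3/2}$ to $H^{1/2}$. It is therefore $O(2^{-n/4})$ from $H^{3/2}$ to $L^2$.

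(ii) Take a small, real, nonzero $h\in\mathcal C^\infty_0(\Omega)$. Put $q_1=n^{-1/2}h(x',x_3/n)$, $A_1=q_1e_3$ and $(A_2,q_2)=(0,0)$. All the hypotheses except \eqref{H3} hold uniformly in $n$. The norms $\norm{q_1}_{L^2(\Omega)}$ and $\norm{dA_1}_{L^2(\Omega)}$ are positive and independent of $n$. By \eqref{id} and coercivity, $\gamma\le Cn^{-1/2}$.
\end{proof}

\appendix
\section{Auxiliary lemmas}

The last estimate of the first lemma is a form of the trace inequality for Fourier transforms on curves; compare \cite{AH}.

\begin{lemma}\label{A1}
For $f\in L^2(\R^3)$ and $\sigma\ge0$, let $f^*_\sigma(\xi)=\norm{e^{-ix\cdot\xi}f}_{H^{-\sigma}}$. Then $|\int fbe^{-ix\cdot\xi}dx|\le\norm b_{H^\sigma}f_\sigma^*(\xi)$. For $\lambda\ge1$ and every circle $\mathcal C$, equipped with arc length,
$$\norm{f_s^*}\le C\norm f,\qquad\norm{f^*_{3/4}}_{L^2(B_\lambda)}\le C\lambda^{3/4}\norm f,\qquad\norm{f^*_{3/4}}_{L^2(\mathcal C)}\le C\norm f,$$
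with an absolute constant $C$. The last estimate also holds in $\R^2$.
\end{lemma}

\begin{proof}
The first assertion is duality. Up to a constant, $f^*_\sigma(\xi)^2=\int\langle k-\xi\rangle^{-2\sigma}|\hat f(k)|^2dk$. So it suffices to integrate $\langle k-\xi\rangle^{-2\sigma}$ in $\xi$, uniformly in $k$. The three integrals are bounded by $C$, $C\lambda^{3/2}$ and $C$. For the last one, note that the part of a circle inside a ball of radius $r$ has length at most $2\pi r$, and sum over dyadic $r$.
\end{proof}

\begin{lemma}\label{A2}
Let $\pd\omega$ be $\mathcal C^{m+2}$. There is $\beta_0\in(0,1]$, depending only on $\omega$ and $m$, with the following property. If $0<\beta\le\beta_0$ and $V\in H^{m+1}_\ul(\Omega)^3$, the problem $\Delta\varphi=\dv V$, $\varphi|_{\pd\Omega}=0$, has a solution such that
$$\norm{w_t\varphi}_{H^{k+1}(\Omega)}\le C\norm{w_tV}_{H^k(\Omega)},\qquad t\in\R,\quad1\le k\le m+1.$$
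\end{lemma}

\begin{proof}
By Poincar\'e's inequality and local elliptic regularity, $\Delta$ is an isomorphism from $H^{k+1}(\Omega)\cap H^1_0(\Omega)$ onto $H^{k-1}(\Omega)$. Between these spaces $w_t\Delta w_t^{-1}-\Delta$ has norm $O(\beta)$, uniformly in $t$. For small $\beta$ there is thus a unique solution with $w_t\varphi\in H^2\cap H^1_0$, and it satisfies the estimates. It does not depend on $t$, because $w_t/w_{t'}$ is bounded with all its derivatives.
\end{proof}

\begin{lemma}\label{A3}
Let $V\in L^2(\Omega)^3$ with $\dv V\in L^2(\Omega)$. Let $V^\perp$ be the field on $\R^3$ whose Fourier transform is the projection of $\hat V(\xi)$ on $\xi^\perp$. Then, with $C$ depending only on $\omega$,
$$\norm V\le C\big(\norm{V^\perp}+\norm{\dv V}_{L^2(\Omega)}\big).$$
\end{lemma}

\begin{proof}
Write $V=V^\perp+\nabla p$ on $\R^3$, with $p\in H^1_{\rm loc}$. Outside $\Omega$ we have $\nabla p=-V^\perp$. The set $U=\{|x'|<R\}\setminus\overline\omega$ is connected. Choose an extension operator from $U$ to the disc $\{|x'|<R\}$ which is bounded in $L^2$ and $H^1$ and preserves constants. Apply it to $p(\cdot,x_3)|_U$ for each $x_3$, and call the result $p_1$. The Poincar\'e--Wirtinger inequality in $U$ gives $\norm{\nabla p_1}_{L^2(\Omega)}\le C\norm{V^\perp}$.

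The function $p-p_1$ vanishes on $\pd\Omega$. By Poincar\'e's inequality it belongs to $H^1_0(\Omega)$, with norm at most $C\norm V$. Hence
$$\norm V^2=\int_\Omega\overline V\cdot(V^\perp+\nabla p_1)\,dx-\int_\Omega\overline{\dv V}\,(p-p_1)\,dx\le C\norm V\big(\norm{V^\perp}+\norm{\dv V}_{L^2(\Omega)}\big).\qedhere$$
\end{proof}

\end{document}
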